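# Least electromagnetic energy stored in an absorptive medium with temporal and spatial dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** All values of the stored energy that are compatible with a given permittivity tensor ε(**k**, ω), passivity and time-reversal symmetry are determined for an arbitrary field history. The least of them is given by a variational formula containing only the permittivity. For a monochromatic field an explicit lower bound is found that cannot be improved with any finite number of frequency derivatives. It contains the Brillouin and Loudon formulae, and it is exact for a one-component hydrodynamic plasma and for a homogeneous plasma with arbitrary collisions. The bilinear formula of Zagorodny, Trigger and Momot is shown to be a weaker lower bound.

## 1. Introduction

The Brillouin formula [1] gives the energy of a wave in a transparent medium. With absorption, the energy is known for particular models, such as the Loudon oscillator [2], but the permittivity does not determine it [3]. A recent review still describes the problem as lacking a satisfactory solution [4]. Zagorodny, Trigger and Momot [5] included spatial dispersion by adding to the field energy the kinetic energy $W_K$ of the mean motion of the carriers and the potential energy $W_U$ of the bound charges. Both terms are bilinear in the partial polarizabilities. This sum omits energy held reversibly in compression and stress, so in a warm transparent plasma it disagrees with the Brillouin formula.

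The best model-independent results come from network theory. The least energy over all passive systems with a given response is the recoverable energy [6–8]. The systems that attain it generally contain gyrators, that is, they break time-reversal symmetry [6, 9]. For reciprocal systems, the modulus of the frequency derivative of the response is a lower bound [10], which has also been obtained for oscillator media [11]. Willems [12] characterized the energies of reciprocal realizations of minimal finite dimension; see [13] for recent developments. It has been hypothesized that the Brune circuit stores the least energy among reciprocal realizations ([14], as discussed in [9]).

The aim of this paper is to solve the reciprocal problem for any number of internal degrees of freedom. We find a necessary and sufficient condition for a quadratic functional of the field to be the stored energy (Theorem 1), the exact range of the energy (Theorem 2), and the optimal extension of the Brillouin formula to absorptive media (Theorem 3). The resulting bounds can exceed the recoverable energy by an arbitrarily large factor. They also show that the Brune hypothesis is false in general.

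Section 2 defines the class of media. Section 3 treats arbitrary fields and Section 4 monochromatic ones. Section 5 concerns fluctuations, and Section 6 contains examples.

## 2. Equations of the medium and formulation of the problem

Consider one spatial Fourier component of a weak perturbation of an equilibrium plasma. With $f_\alpha=f_{0\alpha}(1+h_\alpha)$ and Maxwellian $f_{0\alpha}$, the kinetic equation reads

$$\partial_t h_\alpha=-i\mathbf k\cdot\mathbf v\,h_\alpha-(\hat Ih)_\alpha+\frac{e_\alpha}{T}\,\mathbf v\cdot E ,\tag{2.1}$$

where the linearized collision operator $\hat I$ is self-adjoint and non-negative. The energy acquired by the particles, less the heat $T\delta S$, is the free energy [15]

$$W_m=\frac T2\sum_\alpha n_\alpha\langle|h_\alpha|^2\rangle .$$

The total stored energy is $(|E|^2+|B|^2)/8\pi+W_m$.

We keep only the general structure of these equations. A *model* of the medium at a given **k** is a system

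$$\dot x=Ax+GE,\qquad 4\pi J=G^\dagger x,\qquad W_m=\frac{\|x\|^2}{8\pi},\tag{2.2}$$

where $x$ belongs to a Hilbert space $H$ and $G:\mathbb C^3\to H$. Two properties are required.

* *Passivity:* $A$ generates a contraction semigroup.
* *Time-reversal symmetry:* there is an operator $\Theta=\Theta^\dagger=\Theta^{-1}$ with $\Theta A\Theta=A^\dagger$ and $\Theta G=G\Sigma$.

Without an external magnetic field $\Sigma=1$. In a magnetized plasma $\Sigma$ is the reflection in a plane containing **k** and the external field. For a plasma, $\Theta h(\mathbf v)=-h(-\Sigma\mathbf v)$. For oscillator atoms, $\Theta=1$ on velocities and $\Theta=-1$ on displacements. Linearized hydrodynamics with viscosity and heat conduction has the same form.

Put $s=-i\omega$, with $\operatorname{Re}s>0$. The field $e\,e^{st}$ produces the state $X(s)e\,e^{st}$, where

$$X(s)=(s-A)^{-1}G,\qquad F(s)\equiv s\,[\varepsilon(\mathbf k,\omega)-1]=G^\dagger X(s).\tag{2.3}$$

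For a field $E(t)=\sum_je_je^{s_jt}$, the energy at $t=0$ is

$$8\pi W_m=\sum_{j,l}e_j^\dagger Q(s_j,s_l)e_l,\qquad Q(s',s)=X(s')^\dagger X(s).\tag{2.4}$$

We call $Q$ the energy kernel. From now on $F$ is the response of at least one model. The problem is to find the kernels $Q$ of all models having this response.

## 3. Energy of an arbitrary perturbation

Two kernels are fixed by the permittivity:

$$\Pi(s',s)=F(s')^\dagger+F(s),\qquad R(s',s)=\Sigma\,\frac{F(\bar s')-F(s)}{s-\bar s'} .\tag{3.1}$$

The second is defined by continuity at $s=\bar s'$. The relation $AX=sX-G$, the symmetry conditions and the resolvent identity give

$$X(s')^\dagger\Theta X(s)=R(s',s),\tag{3.2}$$

$$D(s',s)\equiv\Pi(s',s)-(\bar s'+s)Q(s',s)=-X(s')^\dagger AX(s)-[AX(s')]^\dagger X(s).\tag{3.3}$$

Write $K\succeq0$ if every finite block matrix $[K(s_j,s_l)]$ is Hermitian and non-negative. Since $1\pm\Theta\ge0$ and $A$ is dissipative,

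$$Q+R\succeq0,\qquad Q-R\succeq0,\qquad D\succeq0 .\tag{3.4}$$

In finite dimensions these necessary conditions are implicit in [12]. We now show that there are no others.

**Theorem 1.** *Let $\Omega$ be a subset of the half-plane $\operatorname{Re}s>0$ that contains $1,2,3,\dots$ in some unit of frequency. A kernel $Q$ on $\Omega\times\Omega$ is the energy kernel of a model with response $F$ if and only if it satisfies (3.4).*

The proof uses Krein's theorem [16]: a bounded symmetric operator defined on a subspace of a Hilbert space has a self-adjoint extension to the whole space with the same norm. For a real space, one complexifies and averages the extension with its conjugate.

**Lemma.** *Let a linear set of pairs $(y,y')$ in $H\times H$ satisfy*

$$\operatorname{Re}\langle y,y'\rangle\le0,\qquad\langle y_1,\Theta y_2'\rangle=\langle y_1',\Theta y_2\rangle .$$

*Then there is a contraction $C$ on $H$ with $C^\dagger=\Theta C\Theta$ and $C(y-y')=y+y'$. If $\dim H<\infty$ and the inequality is strict for all non-zero pairs, one can take $\|C\|<1$.*

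*Proof.* The first condition gives $\|y+y'\|\le\|y-y'\|$. Hence $C_0(y-y')=y+y'$ defines a contraction, which has norm below one in the strict case. The second condition makes $\Theta C_0$ symmetric. Take its Krein extension and multiply by $\Theta$. ∎

*Proof of Theorem 1.* Suppose that (3.4) holds. Represent the non-negative kernels $(Q\pm R)/2$ as $X_\pm(s')^\dagger X_\pm(s)$ in spaces $H_\pm$ spanned by the ranges of $X_\pm(s)$. Put $H=H_+\oplus H_-$, $X=X_+\oplus X_-$ and $\Theta=\pm1$ on $H_\pm$. Then $X^\dagger X=Q$ and (3.2) holds.

We first construct $G$. Since $\|F(n)\|=O(1/n)$, the inequality $D(n,n)\ge0$ shows that $nX(n)$ is bounded and that $D(n,n)\to0$. Let $G$ be a weak limit of $nX(n)$ along a subsequence. The Cauchy–Schwarz inequality gives $D(n,s)\to0$, and (3.1) gives $nR(n,s)\to\Sigma F(s)$. Therefore

$$G^\dagger X(s)=F(s),\qquad G^\dagger\Theta X(s)=\Sigma F(s).\tag{3.5}$$

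It follows that $(\Theta G-G\Sigma)^\dagger$ annihilates all $X(s)$ and all $\Theta X(s)$. Their ranges span $H$, so $\Theta G=G\Sigma$.

Next consider the pairs

$$y=\sum_jX(s_j)e_j,\qquad y'=\sum_j[s_jX(s_j)-G]e_j .$$

By (3.5), $2\operatorname{Re}\langle y,y'\rangle=-\sum e_j^\dagger D(s_j,s_l)e_l\le0$. The second condition of the Lemma reduces to

$$(s-\bar s')R(s',s)=F(s')^\dagger\Sigma-\Sigma F(s).$$

This holds by (3.1) and the Onsager relation $F(s')^\dagger\Sigma=\Sigma F(\bar s')$. Let $C$ be given by the Lemma.

For a contraction, $\ker(1+C)=\ker(1+C^\dagger)$. The orthogonal complement $H'$ of this kernel is therefore invariant under $C$, $C^\dagger$ and $\Theta$. It contains every $y=\frac12(1+C)(y-y')$. It then contains the range of $G$, and so every $y'$.

On $H'$ define $A=(C-1)(C+1)^{-1}$. This operator is densely defined and dissipative, and $(1-A)^{-1}=(1+C)/2$. By the Lumer–Phillips theorem it generates a contraction semigroup. Moreover $\Theta A\Theta=A^\dagger$ and $Ay=y'$.

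Thus $X(s)=(s-A)^{-1}G$ on $\Omega$, and the model has the kernel $Q$. By (3.5) its response equals $F$ at all positive integers. Both functions are bounded and analytic for $\operatorname{Re}s>1/2$, and the integers violate the Blaschke condition. So the two responses coincide. ∎

Now fix a field $\sum_{j\le l}e_je^{s_jt}$ with distinct $s_j$. Continue the list $s_1,\dots,s_l$ with the positive integers not already in it. For the first $N\ge l$ points, let $\Pi_N$ and $R_N$ be the block matrices of (3.1). Let $S$ be block diagonal with entries $s_j$, and let $c$ be the column $(e_1,\dots,e_l,0,\dots,0)$.

**Theorem 2.** *The energies $W_m$ of all models with response $F$ fill the closed interval $[W_{\min},W_{\max}]$. Here $W_{\max}$ is the total work done by the field, and*

$$8\pi W_{\min}=\sup_N\ \sup_Z\Big\{\operatorname{tr}\big|Y^{1/2}R_NY^{1/2}\big|-\operatorname{tr}(\Pi_NZ)\Big\},\qquad Y=cc^\dagger+SZ+ZS^\dagger .\tag{3.6}$$

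*The inner supremum is over matrices $Z\ge0$ for which $Y\ge0$.*

*Proof.* The work has the kernel $Q_w=\Pi/(\bar s'+s)$. For any model, $Q_w-Q=D/(\bar s'+s)\succeq0$, being a product of non-negative kernels. Hence $Q_w$ satisfies (3.4) and is the largest energy kernel. Conditions (3.4) are convex, so the energies form an interval.

Let $m_N$ be the minimum of $c^\dagger Qc$ over matrices satisfying

$$Q\ge\pm R_N,\qquad S^\dagger Q+QS\le\Pi_N .$$

Each diagonal block obeys $0\le Q_{jj}\le\Pi_{jj}/(2\operatorname{Re}s_j)$. The feasible set is therefore compact, and $m_N$ is non-decreasing and bounded. A diagonal subsequence of the minimizers converges to a kernel that satisfies (3.4) on the whole list. By Theorem 1, $\sup m_N$ is the least value of $8\pi W_m$ and is attained.

The dual of this semidefinite program maximizes $\operatorname{tr}R_N(Y_+-Y_-)-\operatorname{tr}\Pi_NZ$ over $Y_\pm,Z\ge0$ with $Y_++Y_-=Y$. The point $Z=1$, $Y_\pm=Y/2$ is strictly feasible, so there is no duality gap [17]. At fixed $Y$, the difference $Y_+-Y_-$ ranges over $Y^{1/2}KY^{1/2}$ with $-1\le K\le1$. Maximizing over $K$ gives (3.6). ∎

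Every admissible $Z$ in (3.6) gives a rigorous lower bound. The theorem extends by continuity to all integrable field histories. Indeed, sums of exponentials are dense in $L^1(-\infty,0)$, and $\|x\|\le\|G\|\int|E|\,dt$, where $G^\dagger G=\lim_{s\to+\infty}sF(s)$ is the same for all models.

Let us compare with [5], taking $\Sigma=1$ from now on. Write $x=x_++x_-$ with $\Theta x_\pm=\pm x_\pm$. The difference of the two partial energies depends only on the conductivity $\sigma(\mathbf k,\tau)=G^\dagger e^{A\tau}G/4\pi$:

$$\Lambda\equiv\frac{\|x_+\|^2-\|x_-\|^2}{8\pi}=\frac12\int_0^\infty\!\!\int_0^\infty E^\dagger(t-\tau)\,\sigma(\mathbf k,\tau+\tau')\,E(t-\tau')\,d\tau\,d\tau' .\tag{3.7}$$

The term $W_K$ of [5] is the energy of the orthogonal projection of $x_+$ on the mean velocities. The term $W_U$ is the energy of the projection of $x_-$ on the mean displacements. Hence $W_m\ge2W_K-\Lambda$ and $W_m\ge2W_U+\Lambda$, that is,

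$$W_m\ \ge\ W_K+W_U+|W_K-W_U-\Lambda| .\tag{3.8}$$

The expression of [5] consists of the first two terms on the right. In the local Maxwellian approximation adopted there, $x_+$ contains only mean velocities. In that case (3.8) is an equality for any field and any number of species, and $W_m=2W_K-\Lambda$.

## 4. Energy of a monochromatic field

Take the standing wave $E=e\cos\omega t$, with $|e|=1$ and $\omega>0$, and put $\chi=e^\dagger(\varepsilon-1)e$. We write the mean energy of the medium as $\overline W_m=w/16\pi$. For a linearly polarized wave in an isotropic medium, the same $w$ applies to a travelling wave.

Regard $H$ as a real Hilbert space and complexify it afresh. Let $b=Ge$ and $x(s)=(s-A)^{-1}b$, and let $F=s\chi$ now denote the scalar response. Then $\overline{x(s)}=x(\bar s)$, and we use the bilinear product $x\cdot y=\langle\bar x,y\rangle$. For a field switched on adiabatically,

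$$w=\lim_{\delta\downarrow0}\|x(\delta-i\omega)\|^2 .$$

The limit exists in $[0,\infty]$, because $\|x(s+\delta)\|\le\|x(s)\|$. This follows from $x(s+\delta)=-A'(\delta-A')^{-1}x(s)$ with the dissipative operator $A'=A-s$.

The high-frequency and static limits define two constants at each **k**:

$$\omega_p^2=\lim_{s\to+\infty}s^2\chi=\|b\|^2,\qquad\chi_0=\lim_{s\downarrow0}\chi,\qquad\omega_0^2=\omega_p^2/\chi_0 .$$

Here $\omega_0=0$ if $\chi_0=\infty$. Introduce the function $g(\mathbf k,\omega)$ and the numbers $p$ and $q$ by

$$\chi=\frac{\omega_p^2}{\omega_0^2-\omega^2(1+g)},\qquad p=\operatorname{Re}g,\qquad q=\frac{\partial(\omega g)}{\partial\omega}.\tag{4.1}$$

The product $\Gamma=sg$ is the memory function of Mori [18]. For a Drude or Lorentz medium it is the constant damping rate.

**Theorem 3.** *Suppose that $\chi$ and $\partial\chi/\partial\omega$ have limits at the real frequency $\omega$, and that $\chi\ne0$ there. Put*

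$$w_*=\frac{|\chi|^2}{\omega_p^2}\Big[\omega^2+\omega_0^2+\omega^2M_*\Big],\qquad M_*=\min_{|z-g|\le\operatorname{Im}g}\max\big\{|z+q|-p,\ |z-q|+p\big\}.\tag{4.2}$$

*(a) Every model has $w\ge w_*$.*

*(b) Let $\operatorname{Im}\chi>0$. Prescribe $\omega_p$, $\omega_0$, $\chi$ and the first $n\ge1$ derivatives of $\chi$ at $\omega$. Every number larger than $w_*$ is the value of $w$ for a finite-dimensional model with exactly these data.*

*(c) If $\operatorname{Im}\chi=0$, every model has $w=w_*=\partial(\omega\chi)/\partial\omega$.*

Geometrically, $M_*$ is the least $M$ for which the three discs

$$|z+q|\le M+p,\qquad|z-q|\le M-p,\qquad|z-g|\le\operatorname{Im}g\tag{4.3}$$

have a common point. In particular,

$$M_*\ge\max\{|p|,|q|\}.\tag{4.4}$$

*Proof of (a).* For real $s>0$, relations (3.2) and (3.3) give $F'(s)\le\|x(s)\|^2\le F(s)/s$. So $F/s$ is non-increasing, and $\chi_0$ exists.

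If $\chi_0<\infty$, let $a$ be a weak limit of $x(s)$ along a sequence $s\downarrow0$. Then $\|a\|^2\le\chi_0$, and (3.2) gives $\langle a,\Theta x(s)\rangle=-\chi$. Passing to the limit again yields $\langle a,\Theta a\rangle=-\chi_0$. Consequently

$$\Theta a=-a,\qquad\|a\|^2=\chi_0,\qquad\langle a,x(s)\rangle=\chi .$$

If $\chi_0=\infty$, put $a=0$. Since $\Theta b=b$, we have the orthogonal decomposition

$$x(s)=\frac{F}{\omega_p^2}\,b+\frac{\chi}{\chi_0}\,a+\frac F{\omega_p}\,\eta(s),\qquad\eta\perp a,b .$$

It follows that

$$w=\frac{|\chi|^2}{\omega_p^2}\big[\omega^2+\omega_0^2+\omega^2M\big],\qquad M=\lim_{\delta\downarrow0}\|\eta(\delta-i\omega)\|^2 .\tag{4.5}$$

Substitute the decomposition and $F=\omega_p^2/(s+\omega_0^2/s+\Gamma)$ into (3.2) and (3.3). The contributions of $a$ and $b$ cancel, and we obtain

$$\eta(s')\cdot\Theta\eta(s)=\frac{\Gamma(s)-\Gamma(s')}{s-s'},\qquad\overline{\Gamma(s')}+\Gamma(s)-(\bar s'+s)\langle\eta(s'),\eta(s)\rangle\succeq0 .\tag{4.6}$$

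Put $s=\delta-i\omega$ and $z=\eta\cdot\eta$. We may assume $M<\infty$ and take a sequence $\delta\downarrow0$ along which $z$ converges. The first relation in (4.6), at $s'=\bar s$ and at $s'=s$, gives the limits

$$2\|\eta_\pm\|^2\to M\pm p,\qquad2\,\eta_\pm\cdot\eta_\pm\to z\pm q ,$$

where $\Theta\eta_\pm=\pm\eta_\pm$. The inequality $|\eta_\pm\cdot\eta_\pm|\le\|\eta_\pm\|^2$ gives the first two conditions in (4.3). The second relation in (4.6), on the two points $s$ and $\bar s$, gives

$$|\Gamma-sz|\le\operatorname{Re}\Gamma-\delta\|\eta\|^2 .\tag{4.7}$$

Its limit is the third condition in (4.3). Thus $M\ge M_*$.

*Proof of (c).* Here $\operatorname{Re}\Gamma(\delta-i\omega)=\delta\operatorname{Re}q+o(\delta)$, so (4.7) gives $M\le\operatorname{Re}q$. Together with $M\ge M_*\ge|q|$, this forces $M=M_*=q$. The claim follows from the identity

$$\frac{\partial(\omega\chi)}{\partial\omega}=\frac{\chi^2}{\omega_p^2}\big[\omega^2+\omega_0^2+\omega^2q\big].\tag{4.8}$$

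*Proof of (b).* The data fix the Taylor coefficients $\Gamma_0,\dots,\Gamma_n$ of $\Gamma$ at $s_0=-i\omega$, with $\operatorname{Re}\Gamma_0>0$. Given $M>M_*$, choose $z$ interior to all three discs (4.3). We first prescribe the scalar products of the internal state and its derivatives, and then use the Lemma to supply the dynamics.

*Step 1: scalar products.* Let $V_j$ be the real space of vectors $\xi=\sum_{i\le j}(c_i\xi_i+\bar c_i\bar\xi_i)$, where $\xi_i$ and $\bar\xi_i$ are independent symbols. On $V_n$ define a real operator $L$ and real functionals $I$ and $U$ by

$$L\xi_j=s_0\xi_j+\xi_{j-1},\qquad I(\xi_j)=\delta_{j0},\qquad U(\xi_j)=\Gamma_j,\qquad\xi_{-1}=0 .$$

Choose a real polynomial $P$ with Taylor coefficients $\Gamma_0,\dots,\Gamma_n$ at $s_0$. Define a symmetric bilinear form $\rho$ as follows. Its values $\rho(\xi_i,\xi_j)$ and $\rho(\bar\xi_i,\xi_j)$ are the Taylor coefficients of $[P(s)-P(s')]/(s-s')$ at $(s_0,s_0)$ and $(\bar s_0,s_0)$, respectively. Then $\rho(\xi_0,\xi_0)=q$, $\rho(\bar\xi_0,\xi_0)=p$, and

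$$\rho(L\xi,\xi')-\rho(\xi,L\xi')=U(\xi)I(\xi')-I(\xi)U(\xi').\tag{4.9}$$

Define a second real symmetric form $\kappa$ by

$$\kappa(\xi_0,\xi_0)=z,\quad\kappa(\bar\xi_0,\xi_0)=M,\quad\kappa(\bar\xi_j,\xi_{j-1})=-\alpha_j,\quad\kappa(\bar\xi_j,\xi_j)=\beta_j\quad(j\ge1).$$

All entries not obtained from these by symmetry or conjugation are zero. We choose the real numbers $\alpha_j,\beta_j$ so that $\kappa\pm\rho$ and $d(\xi)=U(\xi)I(\xi)-\kappa(L\xi,\xi)$ are positive definite. On $V_0$,

$$(\kappa\pm\rho)(\xi,\xi)=2|c_0|^2(M\pm p)+2\operatorname{Re}[c_0^2(z\pm q)],$$

$$d(\xi)=2|c_0|^2\operatorname{Re}\Gamma_0+2\operatorname{Re}[c_0^2(\Gamma_0-s_0z)] .$$

These are positive definite by the choice of $z$.

Suppose that positivity holds on $V_{j-1}$. Because $s_0+\bar s_0=0$, the form $d$ on $V_j$ does not contain $\beta_j$, and it contains $\alpha_j$ only in the term $2\alpha_j|c_j|^2$. A large $\alpha_j$ therefore makes $d$ positive definite on $V_j$. The number $\beta_j$ adds $2\beta_j|c_j|^2$ to $\kappa\pm\rho$, so a large $\beta_j$ then makes these forms positive definite too. This completes the induction.

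*Step 2: dynamics.* Let $\mathcal Y$ be the orthogonal sum of two copies of $V_n$, with scalar products $(\kappa\pm\rho)/2$ and with $\Theta=\pm1$. Put $\iota\xi=(\xi,\xi)$. In $\mathbb R\oplus\mathcal Y$, with $\Theta=1$ on $\mathbb R$, take the pairs

$$y=(I(\xi),\iota\xi),\qquad y'=(-U(\xi),\iota L\xi).$$

They satisfy the strict conditions of the Lemma, by $d>0$ and (4.9). Hence $\mathcal N=(C-1)(C+1)^{-1}$ is a strictly dissipative matrix with $\Theta\mathcal N\Theta=\mathcal N^\dagger$ and $\mathcal Ny=y'$.

In block form put

$$\eta(s)=(s-\mathcal N_{11})^{-1}\mathcal N_{10},\qquad\tilde\Gamma(s)=-\mathcal N_{00}-\mathcal N_{01}\eta(s).$$

Both functions are bounded and analytic for $\operatorname{Re}s\ge0$. The equations $\mathcal Ny=y'$ at $\xi=\xi_0,\dots,\xi_n$ state that their Taylor coefficients at $s_0$ are $\iota\xi_j$ and $\Gamma_j$. In particular $\|\eta(s_0)\|^2=M$.

Finally, add a coordinate $u_0$ with $\Theta=-1$, and for $(u,\eta)\in\mathbb R\oplus\mathcal Y$ set

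$$(\dot u,\dot\eta)=\mathcal N(u,\eta)+(\omega_pE-\omega_0u_0,\,0),\qquad\dot u_0=\omega_0u .$$

This is a model for the polarization $e$, with $F=\omega_p^2/(s+\omega_0^2/s+\tilde\Gamma)$. It has the prescribed data, and its energy is (4.5) with the chosen $M$. ∎

The known formulae are recovered as follows.

* Dropping $M_*$ from (4.2) gives the Loudon energy [2] and the one-species expression of [5]. The latter has $\omega_0=0$ for free carriers. By (4.4), these expressions can be exact only where $p=q=0$. For dynamically independent species, (4.2) applies to each species separately.
* Part (c) is the Brillouin formula.
* Relations (4.4) and (4.8) give $w_*\ge|\partial(\omega\chi)/\partial\omega|$, which is the bound of [10, 11].

There is one more case of equality. If $\Theta\eta=\eta$ or $\Theta\eta=-\eta$, then $M=|p|$, so $w=w_*$ by (4.4). The first alternative holds for an isotropic plasma at $k=0$ with any collision operator. The second holds at all **k** and ω for a one-component charged fluid with friction, viscosity and heat conduction, since density and temperature both have $\Theta=-1$.

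## 5. Energy of the field fluctuations

In [5] the equilibrium field spectrum is weighted with the energy of the response to that field. With the same convention, an isotropic medium has

$$\langle W\rangle_\omega=\frac{\theta(\omega)}{2\pi^3\omega}\int_0^\infty dk\,k^2\left\{\frac{\operatorname{Im}\varepsilon_L}{|\varepsilon_L|^2}(1+w_L)+\frac{2\operatorname{Im}\varepsilon_T}{|\varepsilon_T-k^2c^2/\omega^2|^2}\Big(1+\frac{k^2c^2}{\omega^2}+w_T\Big)\right\},\tag{5.1}$$

where $\theta=(\hbar\omega/2)\coth(\hbar\omega/2T)$. The weights are non-negative. Replacing $w$ by $w_*$ for each independent species therefore gives a lower bound whose integrand is nowhere smaller than that of [5]. This does not remove the need for a cut-off at large $k$ in classical models.

For a transparent branch the weights become delta functions. Theorem 3(c) and the dispersion relation give $1+w_L=\omega\,\partial\varepsilon_L/\partial\omega$ and $1+k^2c^2/\omega^2+w_T=\omega\,\partial(\varepsilon_T-k^2c^2/\omega^2)/\partial\omega$. Each mode then carries exactly $\theta$.

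For a Langmuir wave with $\chi=\omega_p^2/(k^2c_s^2-\omega^2)$, the expression of [5] gives only $\theta(2+\lambda)/(2+2\lambda)$, where $\lambda=k^2c_s^2/\omega_p^2$.

## 6. Analysis of particular media

*Lorentz plasma.* At $k=0$ we have $\Theta x=x$, so $w=w_*=-\operatorname{Re}\chi$. As $\omega\to0$, the ratio of $w$ to the expression of [5] tends to $\langle\tau^2\rangle/\langle\tau\rangle^2$. Here $\tau(v)$ is the collision time, and the averages have the weight $v^2f_0$. For $\tau\propto v^3$ the ratio is $315\pi/512\approx1.93$.

*Bhatnagar–Gross–Krook plasma.* For transverse fields in the model used in [5], $F=\omega_p^2\langle(s+\nu+ikv)^{-1}\rangle$ and $\omega_0=0$. The energy balance gives $\nu w=\operatorname{Re}F$, or $M=\operatorname{Re}\Gamma/\nu-1$. Since $\Gamma=\nu+k^2v_T^2/(s+\nu)+O(k^4)$, both $M$ and $|p|$ equal

$$\frac{k^2v_T^2}{\omega^2+\nu^2}+O(k^4).$$

The error of (4.2) is thus $O(k^4)$, while that of [5] is of order $k^2$.

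*Comparison with the recoverable energy.* Take $\omega_p=1$ and $\Gamma=\gamma^2+\gamma/(s+1)$ with $\gamma\ge1$, an example of the kind considered in [6]. The system

$$\dot u=E-\gamma^2u-\gamma\zeta,\qquad\dot\zeta=u-\zeta$$

has this response and is passive in the norm $u^2+\zeta^2$. It has $M=1/(1+\omega^2)$, and its energy bounds the recoverable energy from above. On the other hand, $M_*\ge|q|=\gamma/(1+\omega^2)$. So $w_*$ exceeds the recoverable value by a factor of at least $(1+\omega^2+\gamma)/(2+\omega^2)$, which is unbounded in $\gamma$.

*The Brune hypothesis.* Take $\omega_p=1$ and $\Gamma=r+1/(s+1)-1/(s+2)$, realized by

$$\dot u=E-ru-\zeta_1+\zeta_2,\qquad\dot\zeta_1=u-\zeta_1,\qquad\dot\zeta_2=u-2\zeta_2 .$$

Use the norm $u^2+(\zeta_1^2+\zeta_2^2)\cosh\phi-2\zeta_1\zeta_2\sinh\phi$. For every $\phi$ the system is time-reversal symmetric, with $\Theta$ defined by $\langle x,\Theta x\rangle=u^2-\zeta_1^2+\zeta_2^2$.

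At $u=0$ the dissipation is proportional to $(\zeta_1^2+2\zeta_2^2)\cosh\phi-3\zeta_1\zeta_2\sinh\phi$, which is positive definite when $\tanh^2\phi<8/9$. One sufficiently large $r$ therefore makes the system passive for all $0\le\tanh\phi\le12/13$. Its energy is given by

$$M=\frac{(5+2\omega^2)\cosh\phi-(4+2\omega^2)\sinh\phi}{(1+\omega^2)(4+\omega^2)} .$$

For $0<\omega\le2$, the choice $\tanh\phi=(4+2\omega^2)/(5+2\omega^2)$ is admissible and gives

$$M=\frac{\sqrt{9+4\omega^2}}{(1+\omega^2)(4+\omega^2)}=|q| .\tag{6.1}$$

By (4.4), this is the exact minimum over all models with this permittivity.

No single model attains it at all these frequencies. The first relation in (4.6) and the Cauchy–Schwarz inequality give

$$M(\omega_1)M(\omega_2)\ge\frac{9+(\omega_1+\omega_2)^2}{\prod_{j=1,2}(1+\omega_j^2)(4+\omega_j^2)} .$$

At $\omega_1=3/2$ and $\omega_2=2$ the numerator is $85/4$. Equation (6.1) would give $\sqrt{450}$ in its place, which is smaller.

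Finite-dimensional models are realized by networks of resistors, inductors, capacitors and transformers [12]. Hence any fixed reciprocal circuit with impedance $s+\Gamma(s)$, including the Brune circuit, stores more than the reciprocal minimum at one of these two frequencies.

## 7. Conclusions

In an absorptive medium the permittivity determines an interval of stored energies rather than a single value. Conditions (3.4) describe all energy functionals allowed by passivity and time-reversal symmetry, and (3.6) gives the least energy for any field history. For a monochromatic field, (4.2) is the best lower bound in terms of $\omega_p$, the static polarizability and finitely many frequency derivatives of the permittivity. No finite upper bound follows from those data where the medium absorbs.

These results hold in linear response. Optimality refers to the whole class (2.2) at each wave vector, so information about a particular kinetic equation can narrow the range further.
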